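\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Curves Galore: the Lagrangians Generated by the\\ Lie Symmetries of the Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nucci and Leach obtained fourteen Lagrangians for the harmonic oscillator from its Lie point symmetries by means of the Jacobi last multiplier. We determine all Lagrangians whose Poisson bracket is a constant bilinear combination of the point symmetries, for the isotropic oscillator with any number $n$ of degrees of freedom. Up to gauge they are in bijection with the possibly degenerate normal curves of genus one and degree $n+2$, equipped with a nowhere vanishing differential. The Lagrangian is a sum of residues on the curve and its multiplier is the reciprocal of the Chow form. If the curve is reduced and has $r$ components, there are exactly $r-1$ Noether point symmetries. For $n=1$ the Lagrangians are precisely those given by Lie's determinant, and every real plane cubic occurs.
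\end{abstract}

\section{Introduction}

For an equation with one degree of freedom every last multiplier $M$ of Jacobi yields a Lagrangian through
\begin{equation}
M=\partial^2L/\partial\dot q^2 ,
\end{equation}
see \cite{Wh}. Lie \cite{Lie} found that multipliers can be had without integration. One forms the determinant $\Delta$ whose rows are the vector field of the system and sufficiently many of its symmetries. If $\Delta\neq0$, then $1/\Delta$ is a multiplier.

Nucci and Leach \cite{NL1} applied this to the pairs in one basis of the symmetry algebra of the harmonic oscillator. They found fourteen Lagrangians with five, three or two Noether point symmetries; none has fewer \cite{LN}. A basis for the free particle gives ten Lagrangians \cite{N}. In \cite{NL2} the method was carried to two degrees of freedom by treating each entry of the Hessian as a multiplier, and it was remarked that for the most symmetric system one would have to search 1365 determinants. All these lists depend on a basis. At the other extreme, the general Lagrangian of such a system contains arbitrary functions \cite{Ham,Hen}. We ask which Lagrangians the symmetries themselves select.

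We consider the isotropic oscillator
\begin{equation}\label{osc}
\ddot q+k^2q=0,\qquad q\in\R^n,\quad n\ge1,\quad k\neq0 .
\end{equation}
Its Lie point symmetries form the algebra $sl(n+2,\R)$ \cite{GL}. Their prolongations $\Gamma_\mu$ map first integrals to first integrals. A regular Lagrangian for (\ref{osc}) defines a Poisson bracket on the first integrals. We call the Lagrangian \emph{of Lie type} if
\begin{equation}\label{lietype}
\{f,f'\}=\sum_{\mu,\nu}c^{\mu\nu}\,\Gamma_\mu(f)\,\Gamma_\nu(f')
\end{equation}
for some constants $c^{\mu\nu}=-c^{\nu\mu}$. This does not depend on the basis. For $n=1$ it says exactly that $M$ is the reciprocal of one of Lie's determinants (Proposition \ref{cubics}). For general $n$ the multiplier is the Hessian determinant $M=\det(L_{\dot q_i\dot q_j})$, which does not determine the Hessian. Condition (\ref{lietype}) determines the whole Hessian, and its Pfaffian expresses $1/M$ as a linear combination of Lie's determinants.

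We classify the Lagrangians of Lie type for every $n$, give them in closed form and describe their Noether symmetries. The answer is in terms of curves of genus one, and several of its ingredients have precedents.

Feigin and Odesskii \cite{FO} and Polishchuk \cite{P1} attached Poisson structures to smooth elliptic curves, and \cite[\S3]{P1} includes such structures on Grassmannians. We expect these to agree with our brackets when the curve is smooth, but we neither prove nor use this. Fisher \cite{F} attached to a smooth normal curve of genus one an alternating matrix of quadratic forms, a tensor of the same kind as our $T$ below. The passage between $N$ points of $\mathbb P^{N-2}$ and an algebra of rank $N$ is well known; see \cite{FR} and its references. Sums of terms $\ell\log\ell$ with $\ell$ linear, the form our Lagrangians generically take at a fixed position, occur as potentials of Bochner--K\"ahler metrics \cite{Ab}. To our knowledge the residue formula, the converse statement that every Lagrangian of Lie type comes from a curve, and the count of Noether symmetries are new.

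Section 2 contains the classification. Section 3 treats the Noether symmetries and integrals and locates the fourteen Lagrangians of \cite{NL1}. Section 4 discusses the scope of the results.

\section{Lie Symmetries, Multipliers and Lagrangians}

\subsection{The equation in homogeneous form}

Put $N=n+2$ and $V=\R^N$, with standard basis $e_0,\dots,e_{n+1}$, and set
\[
x=(\cos kt,\;k^{-1}\sin kt,\;q),\qquad y=\dot x .
\]
Equation (\ref{osc}) says that the plane $U=\operatorname{span}(x,y)$ is constant. Indeed $x\wedge y=x_*\wedge y_*$, where $x_*=(1,0,a)$, $y_*=(0,1,b)$ and
\[
a=q\cos kt-k^{-1}\dot q\sin kt,\qquad b=kq\sin kt+\dot q\cos kt
\]
are the fundamental first integrals. Thus $(t,q)$ are local coordinates on $\mathbb P(V)$, the solutions are straight lines, and $(a,b)$ are affine coordinates on the Grassmannian $\Gr(2,V)$. The point symmetries are the projective vector fields $\Gamma_X$, $X\in sl(V)$.

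Lagrangians are smooth and locally defined. Each $L$ extends uniquely to a function $F(x,y)$ on an open subset of $V\times V$ with $F(x,\dot x)=L$ and
\begin{equation}\label{hom}
F(sx,\,sy+s'x)=F(x,y),\qquad F(x,sy)=sF(x,y).
\end{equation}
The Hessian $g=F_{yy}$ is a symmetric form on $V$ whose kernel contains $U$. On the $q$-directions it is the Hessian of $L$, so regularity means that $g$ has rank $n$.

With $K_{ij}=F_{x_iy_j}-F_{x_jy_i}$, the Euler--Lagrange equations read $Ky=g\dot y$. Hence lines are extremals if and only if $Ky=0$. Differentiating this with respect to $y$ gives $K=(y\cdot\partial_x)g$. One side is skew and the other symmetric, so we obtain Hamel's conditions \cite{Ham}
\begin{equation}\label{hamel}
F_{x_iy_j}=F_{x_jy_i},\qquad (y\cdot\partial_x)g=0 .
\end{equation}
By (\ref{hom}) and (\ref{hamel}), $g$ depends only on $x\wedge y$ and is homogeneous of degree $-1$ in it. Two Lagrangians of (\ref{osc}) with the same $g$ differ by a total derivative, and we identify them.

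Let $H$ be the form on $U^\perp\subset V^*$ that is inverse to $g$. Let $\alpha_i\in U^\perp$ be the basis dual to $e_{i+1}$, $1\le i\le n$. The Cartan two-form is $\Omega=\sum L_{\dot q_i\dot q_j}\,db_j\wedge da_i$, so that
\[
\{a_i,b_j\}=H(\alpha_i,\alpha_j),\qquad \{a_i,a_j\}=\{b_i,b_j\}=0 .
\]

\begin{lemma}\label{T}
$L$ is of Lie type if and only if there is a skew bilinear map $T:V\times V\to S^2V$ such that $H(x,y)$ is the restriction of $T(x,y)$ to $U^\perp$.
\end{lemma}

\begin{proof}
We have $\Gamma_X(a_i)=\alpha_i(Xx_*)$ and $\Gamma_X(b_i)=\alpha_i(Xy_*)$. If (\ref{lietype}) holds, symmetrising $\{a_i,b_j\}$ in $i,j$ shows that $T(x,y)=\sum c^{\mu\nu}(X_\mu x)\cdot(X_\nu y)$ will do. Conversely, the components of a given $T$ can be taken as the constants $c^{\mu\nu}$, with the matrix units as the $X_\mu$. These constants are skew, and the identity matrix acts trivially. The right side of (\ref{lietype}) then gives $T(x_*,y_*)$ for the brackets $\{a_i,b_j\}$, and $T(x_*,x_*)=T(y_*,y_*)=0$ for the others.
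\end{proof}

Let $\delta(x,y)$ be the determinant of $H$ in a \emph{normalised} basis of $U^\perp$, that is, one whose exterior product is the contraction of the standard volume form with $x\wedge y$. On phase space $M=1/\delta$. For a Lagrangian of Lie type, $\delta$ is a form of degree $N$ in $x\wedge y$ and $\delta g$ is polynomial. Thus $g$ is rational, and we also identify local Lagrangians which have the same rational function $g$.

The next lemma is used in both directions of the classification. It holds over $\R$ and over $\mathbb C$.

\begin{lemma}\label{frob}
Fix $x\ne0$. Let $\A$ be a commutative, associative, unital algebra of dimension $N$. Let $u\mapsto\lambda_u$ be an isomorphism of $V/x$ onto the space of linear forms on $\A$ that vanish at $1$. Identify $U^\perp$ with $(\ker\lambda_y)/1$ and define $H$, and hence $\delta$, by $H(x,y)(\alpha,\beta)=\lambda_y(\alpha\beta)$.

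Then $\delta(x,h)\neq0$ if and only if $\lambda_h(\alpha\beta)$ is nondegenerate on $\A$. In that case put $\lambda=\lambda_h$ and define $\rho:V\to\A$ by $\lambda(\rho(u)\alpha)=\lambda_u(\alpha)$. Then:
\begin{enumerate}
\item[(i)] $E=\rho(V)$ equals $\ker\lambda$ and contains $1=\rho(h)$. Its orthogonal space consists of the scalars, and the products of pairs of elements of $E$ span $\A$.
\item[(ii)] $\delta(x,y)/\delta(x,h)$ is the determinant of multiplication by $\rho(y)$.
\item[(iii)] Where $\delta\ne0$, the inverse of $H$ is $g(u,w)=\lambda\big(\rho(u)\rho(w)/\rho(y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis of $\A$ consisting of $1$, lifts of a normalised basis of $U^\perp$, and an element on which $\lambda_y=1$. Up to sign its volume does not depend on $y$. The Gram matrix of $\lambda_y(\alpha\beta)$ has first row $(0,\dots,0,1)$, so its determinant is $-\delta(x,y)$. This proves the first assertion. It also proves (ii), because $\lambda_y(\alpha\beta)=\lambda(\rho(y)\alpha\beta)$.

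In (i) only the last statement is not immediate. The span of $E\cdot E$ contains the hyperplane $E$. If it were equal to $E$, then $E$ would lie in its one-dimensional orthogonal space, which is impossible as $N\ge3$.

For (iii) let $\alpha,\beta\in\ker\lambda_y$. Then $\rho(y)\alpha\in E$, say $\rho(y)\alpha=\rho(u)$. We get $g(u,w)=\lambda_w(\alpha)$ for all $w$ and $\lambda_u(\beta)=\lambda_y(\alpha\beta)$. These say that $g$ and $H$ are mutually inverse.
\end{proof}

\subsection{Statement of the classification}

Let $S=\bigoplus S_d$ be the symmetric algebra of $V$, the homogeneous coordinate ring of $\mathbb P(V^*)$. A \emph{genus one normal curve} is a subscheme $C\subset\mathbb P(V^*)$, defined over $\R$, whose coordinate ring $R$ is Gorenstein with $\dim R_d=dN$ for all $d\geq1$. It may be singular, reducible or nonreduced. For $n=1$ these are the plane cubics. For $n=2$ they are the complete intersections of two quadrics in $\mathbb P^3$.

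Such a curve has degree $N$, and $R_d=H^0(\OO_C(d))$. Its dualising sheaf $\omega_C$ is trivial, with a one-dimensional space of sections \cite{BH}. A \emph{differential} on $C$ means a nonzero real section $\theta$ of $\omega_C$.

An element $x\in V$ is a linear form on $C$. If it is not a zero divisor in $R$, it cuts out a scheme $D_x$ of length $N$. We write $\Res_x$ for the sum of the residues at the complex points of $D_x$. We use the following standard facts \cite{Ku}.
\begin{enumerate}
\item[(R1)] $\Res_x(\alpha\sigma\theta/x)$ is a perfect pairing between $\alpha\in H^0(\OO_{D_x})$ and $\sigma\in H^0(\OO_{D_x}(1))$.
\item[(R2)] The residues of a meromorphic section of $\omega_C$ sum to zero.
\item[(R3)] $\Res_x$ is a contour integral of the trace under a finite projection $C\to\mathbb P^1$. It therefore depends holomorphically on parameters and commutes with differentiation in them.
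\end{enumerate}

Let $C_1,\dots,C_r$ be the complex irreducible components of $C$, with degrees $d_i$ and multiplicities $m_i$. The Chow form $\Ch_i$ of $C_i$ is the irreducible form of degree $d_i$ in $x\wedge y$ which vanishes exactly when $x$ and $y$ have a common zero on $C_i$ \cite{GKZ}. The Chow form of $C$ is $\Ch=\prod\Ch_i^{m_i}$.

\begin{theorem}\label{main}
Let $C$ be a genus one normal curve with differential $\theta$, and let $\bar x,h\in V$ have no common zero on $C$.
\begin{enumerate}
\item[(a)] For $(x,y)$ near $(\bar x,h)$ the function
\begin{equation}\label{F}
F(x,y)=\Res_x\Big(\frac yx\,\log\frac yh\;\theta\Big)
\end{equation}
defines a regular Lagrangian of Lie type for (\ref{osc}), with Hessian
\begin{equation}\label{g}
g(u,w)=\Res_x\Big(\frac{uw}{xy}\,\theta\Big).
\end{equation}
\item[(b)] Its Jacobi last multiplier is a constant multiple of $1/\Ch(x\wedge\dot x)$.
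\item[(c)] Every Lagrangian of Lie type arises in this way from exactly one pair $(C,\theta)$.
\end{enumerate}
\end{theorem}

\subsection{From the curve to the Lagrangian}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Near $D_x$ the function $y/h$ is close to $1$. With the principal logarithm, $F$ is real and analytic. Rescaling $x$ or $y$ adds a multiple of $\Res_x(y\theta/x)$ to the expected value, and this vanishes by (R2). Replacing $y$ by $y+s'x$ adds a term without poles on $D_x$. So (\ref{hom}) holds. By (R2) and (R3),
\[
(u\cdot\partial_y)F=\Res_x\Big(\frac ux\log\frac yh\;\theta\Big),\qquad
(w\cdot\partial_x)(u\cdot\partial_y)F=-\Res_x\Big(\frac{uw}{x^2}\log\frac yh\;\theta\Big).
\]
The second expression is symmetric in $u$ and $w$, so lines are extremals. Differentiating the first in $y$ gives (\ref{g}).

Formula (\ref{g}) makes sense for all complex $x,y$ without a common zero on $C$. It is unchanged by $y\mapsto y+s'x$ and has degree $-1$ in $y$. By (R2) it changes sign when $x$ and $y$ are interchanged. Hence it is a function of $x\wedge y$ of degree $-1$.

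For any $x$ that is not a zero divisor, put
\[
\A=H^0(\OO_{D_x}),\qquad \lambda_u(\alpha)=\Res_x(\alpha u\theta/x).
\]
The space $V/x$ injects into $H^0(\OO_{D_x}(1))$, because $R/xR$ has positive depth. By (R1) and (R2) the hypotheses of Lemma \ref{frob} hold, with $\rho(u)=u/h$ for any $h$ without zeros on $D_x$. The form in Lemma \ref{frob}(iii) is then (\ref{g}). Therefore $g$ has rank $n$ and its inverse is $H=\lambda_y(\alpha\beta)$.

This last expression is holomorphic in $(x,y)$ even when $y$ has zeros on $D_x$. So $H$ is a holomorphic section of the bundle with fibre $\Lambda^2U^*\otimes S^2(V/U)$, defined on the set of complex planes $U$ that contain an element which is not a zero divisor. Any other plane consists of forms vanishing on a component of $C$. It thus lies in one of finitely many subspaces of $V_{\mathbb C}$ of codimension at least two. Such planes have codimension at least four in the Grassmannian, so $H$ extends over them by Hartogs' theorem.

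The bundle is homogeneous and irreducible. By the Borel--Weil theorem \cite{Bott} its sections form an irreducible $SL(V)$-module. The sections given by maps $T$ as in Lemma \ref{T} form a nonzero submodule, so they are all the sections. Since $H$ is real we may replace $T$ by its real part, and Lemma \ref{T} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix a general $x$. By Lemma \ref{frob}(ii), $\delta(x,y)$ is proportional, as a function of $y$, to $\prod y(p)$. The product is over the points $p$ of $D_x$, counted with multiplicity. The same is true of $\Ch(x\wedge y)$. Hence $\delta/\Ch$ is independent of $y$. Both are forms of degree $N$ in $x\wedge y$, so the ratio is symmetric in $x$ and $y$, and is constant.
\end{proof}

\subsection{From the Lagrangian to the curve}

We now prove Theorem \ref{main}(c). Let $L$ be of Lie type, with $T$ as in Lemma \ref{T}. Identities for $g$ and its derivatives hold as identities of rational functions. We first show that each general $x$ carries an algebra as in Lemma \ref{frob}. We then show that these algebras are the hyperplane sections of a single curve.

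\medskip\noindent\textbf{Step 1: the algebra at a point.}
Fix $x$ such that $\delta(x,\cdot)\not\equiv0$, and let $W=x^\perp$, of dimension $n+1$. Define a commutative product on $W$ by
\[
y(\alpha*\beta)=T(x,y)(\alpha,\beta)\qquad\text{for all } y\in V .
\]
It takes values in $W$ because $T(x,x)=0$. Put $[\alpha,\beta,\gamma]=\alpha*(\beta*\gamma)-(\alpha*\beta)*\gamma$. We claim that
\begin{equation}\label{weak}
y([\alpha,\beta,\gamma])=0\quad\text{whenever}\quad y(\alpha)=y(\beta)=y(\gamma)=0 .
\end{equation}

By continuity we may assume $\delta(x,y)\ne0$. Choose $\varepsilon\in W$ with $y(\varepsilon)=1$, and restrict $g$ to the affine hyperplane $y'(\varepsilon)=1$ of $V/x$. Its inverse there is
\[
\hat H(\beta,\gamma)=y'\big((\beta-y'(\beta)\varepsilon)*(\gamma-y'(\gamma)\varepsilon)\big).
\]
Let $\xi_\alpha=\hat H(\alpha,\cdot)$. The derivative of $\hat H(\beta,\gamma)$ along $\xi_\alpha$ is $-F_{yyy}(\xi_\alpha,\xi_\beta,\xi_\gamma)$, which is symmetric in $\alpha,\beta,\gamma$. At $y'=y$ this derivative equals
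\[
y(\alpha*(\beta*\gamma))-y(\beta*\gamma)\,y(\alpha*\varepsilon)-y(\alpha*\beta)\,y(\gamma*\varepsilon)-y(\alpha*\gamma)\,y(\beta*\varepsilon).
\]
The sum of the last three terms is symmetric. So the first term is symmetric too, which proves (\ref{weak}).

By (\ref{weak}), $[\alpha,\alpha,\beta]$ lies in the span of $\alpha$ and $\beta$. For $\alpha\neq0$ the map $\beta\mapsto[\alpha,\alpha,\beta]$ kills $\alpha$, and hence acts on $W/\alpha$ as a scalar $\sigma(\alpha)$. Its trace is $n\sigma(\alpha)$, so $\sigma$ is a quadratic form. The vector $\sigma(\alpha)\beta-[\alpha,\alpha,\beta]$ is quadratic in $\alpha$ and parallel to $\alpha$. Therefore
\[
[\alpha,\alpha,\beta]=\tau(\alpha,\alpha)\beta-\tau(\alpha,\beta)\alpha
\]
for a bilinear form $\tau$.

In any commutative algebra
\[
3[\alpha,\beta,\gamma]=\big([\alpha,\beta,\gamma]+[\beta,\alpha,\gamma]\big)-\big([\gamma,\beta,\alpha]+[\beta,\gamma,\alpha]\big).
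\]
Polarising the previous formula therefore gives
\begin{align*}
3[\alpha,\beta,\gamma]={}&\big(\tau(\alpha,\beta)+2\tau(\beta,\alpha)\big)\gamma-\big(\tau(\gamma,\beta)+2\tau(\beta,\gamma)\big)\alpha\\
&-\big(\tau(\alpha,\gamma)-\tau(\gamma,\alpha)\big)\beta .
\end{align*}
As an operator on $\beta$, the left side is a multiple of the commutator of two multiplications, so it has trace zero. The right side has trace $-(n+2)(\tau(\alpha,\gamma)-\tau(\gamma,\alpha))$. Hence $\tau$ is symmetric and
\begin{equation}\label{assoc}
[\alpha,\beta,\gamma]=\tau(\alpha,\beta)\gamma-\tau(\beta,\gamma)\alpha .
\end{equation}

Let $\A=\R1\oplus W$, with unit $1$ and product $\alpha\beta=\alpha*\beta+\tau(\alpha,\beta)1$ on $W$. By (\ref{assoc}) every associator $(\alpha,\beta,\gamma)=(\alpha\beta)\gamma-\alpha(\beta\gamma)$ is a scalar. Every algebra satisfies
\[
\alpha(\beta,\gamma,\eta)+(\alpha,\beta,\gamma)\eta=(\alpha\beta,\gamma,\eta)-(\alpha,\beta\gamma,\eta)+(\alpha,\beta,\gamma\eta).
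\]
Take $\alpha,\eta\in W$ independent. The left side lies in $W$ and the right side is a scalar, so $(\alpha,\beta,\gamma)=0$. Thus $\A$ is associative.

Let $\lambda_y$ be $y$ on $W$ and zero on $1$. Then $H=\lambda_y(\alpha\beta)$, so Lemma \ref{frob} applies. We use its notation $h,\lambda,\rho,E$, and extend $\rho$ to a homomorphism $S\to\A$.

\medskip\noindent\textbf{Step 2: the ideal.}
By (\ref{hamel}), the tensor $\partial_x^j\partial_y^{d-j}F$ is symmetric in all its $d$ indices when $d-j\ge1$. For $f\in S_d$ and $d-j\geq2$ let $\br f_j$ be its contraction with $f$. This is a rational function of $(x,y)$ determined by $g$, and
\begin{equation}\label{rules}
(u\cdot\partial_y)\br f_j=\br{uf}_j,\qquad (u\cdot\partial_x)\br f_j=\br{uf}_{j+1}.
\end{equation}
Since $\partial_x^{d-1}\partial_yF$ is homogeneous of degree zero in $y$, Euler's relation gives
\begin{equation}\label{euler}
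\br{y^{d-1}f}_{d-1}=0\qquad(f\in S_d,\ d\ge2).
\end{equation}

Define $I_0=I_1=0$ and $I_d=\{f\in S_d:\br f_0\equiv0\}$ for $d\ge2$. By (\ref{rules}), $I$ is an ideal. Put $R=S/I$.

At our fixed $x$, differentiation of Lemma \ref{frob}(iii) gives
\begin{equation}\label{zero}
\br f_0=c_d\,\lambda\big(\rho(f)/\rho(y)^{d-1}\big),\qquad c_d=(-1)^d(d-2)!\,.
\end{equation}
We shall repeatedly use the following \emph{cancellation rule}: if $m\ge1$ and $\lambda(\mu/\rho(y)^m)=0$ for all $y$ near $h$, then $\mu=0$. To see it, differentiate twice at $y=h$ and use Lemma \ref{frob}(i).

In particular $\rho$ kills $I$. So $u\mapsto\rho(u)s$, with $s$ an indeterminate, defines a surjection
\begin{equation}\label{B}
R/xR\longrightarrow B=\R\oplus Es\oplus\A s^2\oplus\A s^3\oplus\cdots\subset\A[s].
\end{equation}
The element $s$ is not a zero divisor in $B$. The quotient $B/sB=\R\oplus(E/1)\oplus(\A/E)$ has Hilbert function $(1,n,1)$. Its product in degree one is the nondegenerate form $\lambda(\alpha\beta)$ on $E/1$. Hence $B$ is Gorenstein.

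\medskip\noindent\textbf{Step 3: $\dim R_d\le dN$ for $d\geq2$.}
Fix $d$. Let $J^l(x)$ be the space of $f\in S_d$ such that
\[
\br{z_1\cdots z_jf}_j(x,y)=0\qquad\text{for all } j<l,\ z_i\in V \text{ and } y .
\]
These are linear conditions on $f$ whose coefficients are polynomial in $x$, once denominators are cleared. So $S_d=J^0\supset J^1\supset\dots\supset J^{d+2}$ are smooth vector bundles over a Zariski open set of $x$. We take $x$ in this set.

We show by induction on $l\le d+1$ that there are linear maps $\mu_l:J^l(x)\to\A$ with
\begin{equation}\label{mu}
\br{z_1\cdots z_lf}_l=c_d\,\lambda\big(\mu_l(f)\,\rho(z_1)\cdots\rho(z_l)/\rho(y)^{d-1}\big),
\end{equation}
and that their images $Y_l$ satisfy $EY_l\subset Y_{l-1}$. By the cancellation rule, (\ref{mu}) determines $\mu_l$ and shows that $\ker\mu_l=J^{l+1}$.

For $l=0$ take $\mu_0=\rho$, by (\ref{zero}). Let $l\ge1$. Extend $f\in J^l(x)$ to a smooth section of $J^l$, and write $f_z$ for its derivative in the direction $z$. Differentiating the conditions that define $J^l$ gives
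\begin{equation}\label{diff}
\br{z\,z_1\cdots z_jf}_{j+1}+\br{z_1\cdots z_jf_z}_j=0\qquad(j\le l-1).
\end{equation}
For $j\le l-2$ the first term vanishes, so $f_z\in J^{l-1}$. Put $\phi(z)=\mu_{l-1}(f_z)$. The case $j=l-1$ becomes
\[
\br{z\,z_1\cdots z_{l-1}f}_l=-c_d\,\lambda\big(\phi(z)\rho(z_1)\cdots\rho(z_{l-1})/\rho(y)^{d-1}\big).
\]
Set all $z_i=h$ and apply $u\cdot\partial_y$. By (\ref{rules}) the left side becomes symmetric in $u$ and $z$. The cancellation rule then gives $\phi(z)\rho(u)=\phi(u)\rho(z)$, and so $\phi(z)=\rho(z)\phi(h)$. Thus (\ref{mu}) holds with $\mu_l(f)=-\phi(h)$, and $\rho(z)\mu_l(f)=-\phi(z)\in Y_{l-1}$. This completes the induction.

Now take $l=d-1$ and $z_i=y=h$ in (\ref{mu}). By (\ref{euler}),
\[
Y_{d-1}\subset\ker\lambda=E .
\]
Next $EY_d\subset E$, so $Y_d$ is orthogonal to $E$ and consists of scalars. Finally $EY_{d+1}$ consists of scalars. Since $1\in E$ and $\dim E\ge2$, this forces $Y_{d+1}=0$.

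Consequently $J^{d+2}=J^{d+1}$, and the codimension of $J^{d+1}$ in $S_d$ is
\[
\sum_{l=0}^{d}\dim Y_l\le(d-1)N+(N-1)+1=dN .
\]
By (\ref{diff}) with $l=d+2$, derivatives of sections of $J^{d+2}=J^{d+1}$ are again sections of $J^{d+1}$. So the subspace $J^{d+1}(x)$ is locally independent of $x$. Its elements satisfy $\br f_0=0$ on an open set, hence identically. Therefore $J^{d+1}\subset I_d$, and the bound follows.

\medskip\noindent\textbf{Step 4: $R$ defines a genus one normal curve.}
Suppose that $f\in S_d$ and $Vf\subset I$. We show that $f\in I$. If $d\ge2$, then $\br f_0$ is independent of $y$ by (\ref{rules}) and homogeneous of degree $1-d\neq0$, so it vanishes. If $d=1$, then $f$ lies in the kernel $U$ of $g$ for all general $U$, so $f=0$. If $d=0$, then $f=0$ because $I_1=0$.

Thus the irrelevant ideal is not an associated prime of $R$, and a general $x\in V$ is not a zero divisor. By (\ref{B}), for $d\ge2$,
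\[
\dim R_d-\dim R_{d-1}=\dim(R/xR)_d\ge N .
\]
Since $\dim R_1=N$, Step 3 forces equality throughout. Hence $\dim R_d=dN$ and $R/xR=B$. As $B$ is Gorenstein, so is $R$. Let $C$ be the curve defined by $I$.

\medskip\noindent\textbf{Step 5: the differential, and uniqueness.}
Choose any differential $\theta_0$ on $C$ and let $g_0$ be given by (\ref{g}). For general $x,y$ the ring $\bar R=R/(x,y)$ has Hilbert function $(1,n,1)$. Regarded as linear forms on $S_2$, both $g$ and $g_0$ factor through the line $\bar R_2$. So $g=\varphi g_0$ for some function $\varphi(x,y)$.

The tensors $\partial_yg$ and $\partial_yg_0$ are totally symmetric and kill $I_3$, the second because of (\ref{g}). So the same holds for their combination
\[
\partial_yg-\varphi\,\partial_yg_0=\partial_y\varphi\otimes g_0 .
\]
The right side also vanishes when its last argument lies in $U$. It therefore factors through $\bar R_3=0$, and $\varphi$ is independent of $y$. Both $g$ and $g_0$ change sign when $x$ and $y$ are interchanged. Hence $\varphi$ is a real constant, and $g$ comes from $(C,\varphi\theta_0)$.

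If $g$ also comes from $(C',\theta')$, then (\ref{g}) shows that the ideal of $C'$ is contained in $I$. The two ideals have the same Hilbert function, so $C'=C$. Then $\theta'=\varphi\theta_0$, because (\ref{g}) is linear in $\theta$. This proves Theorem \ref{main}.\qed

\subsection{One degree of freedom}

\begin{proposition}\label{cubics}
Let $n=1$. The determinants $\Delta$ formed from pairs of point symmetries are exactly the real polynomials in $a,b$ of degree at most three. In particular the Lagrangians obtained from Lie's determinant are exactly those of Lie type.
\end{proposition}

\begin{proof}
The change of variables $(t,q,\dot q)\mapsto(t,a,b)$ has Jacobian one and turns the vector field of (\ref{osc}) into $\partial_t$. So $\Delta=\Gamma(a)\Gamma'(b)-\Gamma(b)\Gamma'(a)$. The symmetries act on $\xi=(1,a,b)$ as the infinitesimal projective transformations. Hence
\[
\Delta=\det(\xi,X\xi,X'\xi)=(\xi\times X\xi)\cdot X'\xi ,
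\]
where $X$ and $X'$ are arbitrary real $3\times3$ matrices. This is a cubic form in $\xi$. We must show that every real cubic form $P\ne0$ occurs.

The pair $\partial_a,\partial_b$ gives $\xi_0^3$. By a linear change of $\xi$, every multiple of the cube of a linear form occurs.

In all other cases the curve $P=0$ contains three noncollinear points forming a set stable under complex conjugation. This is clear if its real points are not collinear. If they are, then, being infinite in number, they fill a line $\ell$ which is a component. Since $P$ is not a multiple of $\ell^3$, the curve has a point $p\notin\ell$, which is not real. Take $p$, $\bar p$ and a real point of $\ell$ not on the line $p\bar p$.

Choose a real $X$ with these three points as eigenvectors and with distinct eigenvalues. In the eigenbasis $P$ contains no cubes, and the components of $\xi\times X\xi$ are nonzero multiples of the three products $\xi_i\xi_j$, $i\ne j$. So $P=(\xi\times X\xi)\cdot X'\xi$ for some complex $X'$, which may be replaced by its real part.

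Finally, $\{a,b\}=1/M$. So (\ref{lietype}) says that $1/M$ is a linear combination of determinants, and we have shown that every such combination is itself a determinant.
\end{proof}

By Theorem \ref{main}(b), the curve of the Lagrangian with multiplier $1/P$ is the projective cubic $P=0$.

\section{Noether Symmetries and their Integrals}

A Noether point symmetry is understood, as usual, to preserve the Lagrangian up to a total derivative.

\begin{theorem}\label{noether}
Let $L$ correspond to $(C,\theta)$, and let $C$ have $r$ complex irreducible components.
\begin{enumerate}
\item[(a)] The Noether point symmetries of $L$ are the $\Gamma_X$ for which $\exp(sX)$ preserves $C$ and $\theta$.
\item[(b)] Let $\kappa_1,\dots,\kappa_r$ satisfy $\sum\kappa_id_i=0$ and take conjugate values on conjugate components. Then
\[
K_\kappa=\sum_i\kappa_i\log\Ch_i(x\wedge\dot x)
\]
is the Noether integral of a point symmetry. These symmetries form an abelian algebra of dimension $r-1$.
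\item[(c)] If $C$ is reduced, there are no other Noether point symmetries.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A Noether point symmetry is a Lie point symmetry. The variation of $F$ under $\Gamma_X$ again satisfies (\ref{hom}) and (\ref{hamel}). So it is a total derivative exactly when its Hessian vanishes, that is, when $\Gamma_X$ preserves $g$, or equivalently $\Omega$. The bijection of Theorem \ref{main} commutes with $SL(V)$, and (a) follows.

(b) By Lemma \ref{T} the bracket is polynomial in every standard affine chart of the complex Grassmannian, with Pfaffian $\pm\delta$. We use the familiar argument that the degeneracy divisor is a Poisson subvariety \cite{P2}. The Hamiltonian vector field of a polynomial $f$ preserves the top exterior power of the Poisson bivector. Hence $\delta$ divides $\{f,\delta\}$. It follows that each irreducible factor $\Ch_i$ of $\delta$ divides $\{f,\Ch_i\}$.

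The condition $\sum\kappa_id_i=0$ makes $dK_\kappa$ a rational one-form on the Grassmannian. By what we have just shown, its Hamiltonian vector field is regular in every chart. Every holomorphic vector field on the Grassmannian comes from $sl(V_{\mathbb C})$ \cite{Bott}. So this field is some $\Gamma_X$, with $X$ real by the assumption on $\kappa$. It preserves $\Omega$, and is thus a Noether point symmetry with integral $K_\kappa$.

The forms $d\log\Ch_i$ are independent, which gives the dimension. By (a), $\Gamma_X$ preserves each component of $C$, and so multiplies each $\Ch_i$ by a constant. Hence $\{K_\kappa,K_{\kappa'}\}$ is constant and the symmetries commute.

(c) Let $\Gamma_X$ be a Noether symmetry and $\beta=\iota_{\Gamma_X}\Omega$. This rational one-form is closed, and $\delta\beta$ is regular in every chart. Since $\delta$ has no repeated factor, $\beta$ has at most simple poles.

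Near a smooth point of the divisor $\delta=0$, with local equation $\zeta=0$, write $\beta=(A\,d\zeta+\beta')/\zeta$, where $\beta'$ does not contain $d\zeta$. The double pole of $d\beta=0$ shows that $\beta'$ vanishes on the divisor. The simple pole then shows that $A$ is constant on it. So $\beta$ has a constant residue $\kappa_i$ along each irreducible divisor $\Ch_i=0$.

The residue theorem on a general line in the Grassmannian gives $\sum\kappa_id_i=0$. The form $\beta-dK_\kappa$ is regular outside codimension two, hence everywhere. It vanishes because the Grassmannian has no holomorphic one-forms.
\end{proof}

For reduced curves the count can thus be read from the multiplier. It is one less than the number of irreducible factors of $1/M$, written as a form of degree $n+2$ in $x\wedge\dot x$. We list some cases.

\medskip\noindent\textbf{No Noether point symmetry.}
Suppose that $D_x$ consists of $N$ distinct smooth points of $C$. Parametrise $C$ near each of them by $p(\zeta)\in V^*_{\mathbb C}$ with $\theta=d\zeta$, and let $\zeta_j(t,q)$ be the zeros of $x(p(\zeta))$. Differentiating $x(p(\zeta_j))=0$ in time shows that the residue of $\dot x\,\theta/x$ at $\zeta_j$ is $-\dot\zeta_j$. Up to a total derivative, (\ref{F}) becomes
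\begin{equation}\label{explicit}
L=-\sum_{j=1}^{N}\dot\zeta_j\,\log\dot x\big(p(\zeta_j)\big).
\end{equation}
The use of zeros as coordinates recalls the Hamiltonian description of the goldfish by Calogero and Fran\c coise \cite{CF}. For a smooth elliptic normal curve, (\ref{explicit}) has no Noether point symmetry, although its equation of motion has $n^2+4n+3$ Lie point symmetries.

\medskip\noindent\textbf{Any number from $0$ to $n+1$.}
For $1\le r\le N$, glue $r$ projective lines in a cycle, joining $\infty$ on each to $0$ on the next. Take $\theta=d\zeta/\zeta$ on each line, and a real line bundle of positive degrees $d_i$ with sum $N$. Its ring of sections is Gorenstein, of dimension $dN$ in degree $d\geq1$. Modulo two sections without a common zero it is Gorenstein with Hilbert function $(1,n,1)$, so it is generated in degree one. We obtain a reduced genus one normal curve, and a Lagrangian with exactly $r-1$ Noether point symmetries.

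For $r=N$ take the polygon that joins consecutive coordinate points. Then (\ref{explicit}) gives
\[
L=\sum_{i\in\mathbb Z/N}v_i\log|x_iv_i|,\qquad v_i=\frac{\dot x_{i+1}}{x_{i+1}}-\frac{\dot x_i}{x_i},
\]
where $(x_0,\dots,x_{n+1})=(\cos kt,\,k^{-1}\sin kt,\,q_1,\dots,q_n)$. With $p_i=x_i\dot x_{i+1}-x_{i+1}\dot x_i$, the multiplier is proportional to $1/\prod p_i$. The Noether symmetries come from the diagonal matrices, and their integrals are $\log|p_{i-1}/p_i|$.

\medskip\noindent\textbf{The standard Lagrangian.}
For $L=\frac12(|\dot q|^2-k^2|q|^2)$ the form $T$ is $x_0y_1-x_1y_0$ times a constant form, so $L$ is of Lie type. The ideal $I$ contains the forms in $e_2,\dots,e_{n+1}$ which annihilate $|\dot q|^2$ as differential operators. By comparison of Hilbert functions, these generate it. So $C$ is a single line of multiplicity $N$. There are $(n^2+3n+6)/2$ Noether point symmetries \cite{GL}, which shows that reducedness is needed in Theorem \ref{noether}(c).

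\medskip\noindent\textbf{One degree of freedom.}
Here the list is complete. In the table $P=1/M$, a polynomial of degree less than three includes the line at infinity with the appropriate multiplicity, and the labels $L_{ij}$ are those of \cite{NL1}.
\[
\begin{array}{llcl}
\text{cubic}&\text{examples of }P&\text{symmetries}&\text{in \cite{NL1}}\\\hline
\text{triple line}&1&5&L_{12}\\
\text{double line and line}&b,\ b^2,\ ab^2&3&L_{13},L_{23},L_{17},L_{28},L_{67},L_{68}\\
\text{triangle}&ab,\ b^2\pm k^2a^2&2&L_{18},L_{34},L_{35}\\
\text{three concurrent lines}&b(b^2\pm k^2a^2)&2&L_{47},L_{48},L_{57},L_{58}\\
\text{conic and line}&b^2+k^2a^2+k^2a&1&\text{none}\\
\text{irreducible}&b^3+k^2a^2b-k^2a&0&\text{none}
\end{array}
\]
The last four rows follow from Theorem \ref{noether}. For the first two, note that the Noether algebra is the stabiliser in $sl(3,\R)$ of the cubic form $P$. The form $\xi_0^3$ is fixed when $X$ kills $\xi_0$, which leaves five parameters. The form $\xi_0^2\xi_2$ is fixed when $\xi_0$ and $\xi_2$ are eigenvectors with eigenvalues $\sigma$ and $-2\sigma$, which leaves three.

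In the numbering of \cite{NL1}, four of the symmetries act on the integrals as
\[
\Gamma_1=\partial_a,\quad\Gamma_3=a\partial_a+b\partial_b,\quad\Gamma_4=-b\partial_a+k^2a\partial_b,\quad\Gamma_7=-b\,\Gamma_3 .
\]
The examples in the last two rows are the determinants of the pairs $(\Gamma_1+\Gamma_3,\Gamma_4)$ and $(\Gamma_4,\Gamma_1+\Gamma_7)$. The table also shows that $L_{17}$ has three Noether point symmetries. The symmetry $\Gamma_3$ is missing from its entry in the preprint version of \cite{NL1}.

\section{Discussion}

The fourteen Lagrangians of \cite{NL1} belong to a ten-dimensional space of cubics, and each of them corresponds to a cubic which splits into lines. This explains why each has at least two Noether point symmetries. The property is due to the basis used, since a general pair of symmetries gives a Lagrangian with none.

For two degrees of freedom the Lagrangians of Lie type are given, up to a constant factor, by the pencils of quadrics in $\mathbb P^3$ without a common factor. No search among determinants is needed. For every $n$, the functions of integration in the double quadrature, and the constraints on them, are settled at once by (\ref{F}).

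The definition (\ref{lietype}) is invariant under point transformations. Both theorems therefore hold for every system that is point equivalent to (\ref{osc}). This includes the free particle and the damped and disguised oscillators treated in \cite{NL1}. The point transformations which preserve (\ref{osc}) are projective. So two Lagrangians of Lie type are point equivalent exactly when their pairs $(C,\theta)$ are projectively equivalent. In particular, smooth curves with different $j$-invariants give inequivalent Lagrangians that have the same, trivial, Noether algebra.

Two limits of the results should be stated. They concern the Lagrangians of Lie type and not all Lagrangians of (\ref{osc}). Moreover, for nonreduced curves with $n\ge2$, Theorem \ref{noether} identifies the Noether algebra and bounds its dimension from below, but gives no closed formula for that dimension.

\end{document}
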